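\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate,1]{label=(\alph*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\Z}{\mathbf Z}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\Ev}{\mathcal E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\trp}{\mathrm T}
\newcommand{\eps}{\varepsilon}
\newcommand{\MP}{\mu_{\mathrm{MP}(c)}}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
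\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\opnm}[1]{\nm{#1}_{\mathrm{op}}}
\newcommand{\Fnm}[1]{\nm{#1}_{\mathrm F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ESD}{ESD}
\DeclareMathOperator{\Sym}{Sym}

\title[Sharp conditions for the MP law for tensor powers]{Sharp conditions for the Marchenko--Pastur law for tensor powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\x\in\R^p$ list the square-free monomials of degree $d$ in the coordinates of a random vector $\X\in\R^n$. For exchangeable and unconditional $\X$, Cheng and Mikulincer proved the Marchenko--Pastur law for samples of $\x$ under moment conditions that force $d=o(\sqrt n)$. We show that for all such $\X$ and all $1\le d\le n-1$, the law holds if and only if $\nm{\x}_2^2/p\to1$ and $\nm{\x}_\infty^2/p\to0$ in probability. In particular it holds on the discrete cube in all these degrees. We also give versions that assume only one of the two symmetries. With neither symmetry, we prove the law for isotropic $\X$ with Poincar\'e constant $C_P$ when $C_Pd=o(\sqrt n)$. This condition is sharp, and it covers every isotropic log-concave vector for $d=o(\sqrt n)$.
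\end{abstract}

\maketitle

\section{Introduction}
\subsection{The Marchenko--Pastur law for random tensors}
For a symmetric $p\times p$ matrix $K$, let $\ESD(K)$ be the uniform probability measure on its eigenvalues, counted with multiplicity. Given i.i.d.\ copies $\x^{(1)},\dots,\x^{(m)}$ of a random vector $\x\in\R^p$, set
\[
K=K_{\x}=\frac1m\sum_{k=1}^m\x^{(k)}{\x^{(k)}}^\trp .
\]
All objects depend on a parameter $n\to\infty$, and we always assume that $p/\log n\to\infty$ and $p/m\to c\in(0,\infty)$. We say that $\x$ \emph{obeys the MP law} if, with probability $1$, $\ESD(K)$ converges weakly to
\[
\MP=\bigl(1-\tfrac1c\bigr)_+\delta_0+\frac{\sqrt{(\lambda_+-\lambda)(\lambda-\lambda_-)}}{2\pi c\lambda}\ind_{[\lambda_-,\lambda_+]}(\lambda)\,d\lambda,\qquad \lambda_\pm=(1\pm\sqrt c)^2 .
\]
The classical case is that of i.i.d.\ standardized coordinates \cite{MP}. We study a model in which many coordinates are built from few variables.

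\begin{defn}
Let $\X=(X_1,\dots,X_n)$ be a random \emph{base vector}, let $1\le d\le n-1$, and put $p=\binom nd$. The \emph{principal tensor} of $\X$ is the vector $\x\in\R^p$ with coordinates
\[
x_I=\prod_{i\in I}X_i,\qquad I\in\tbinom{[n]}d .
\]
The base vector is \emph{exchangeable} if its law is invariant under permutations of the coordinates, and \emph{unconditional} if its law is invariant under changes of their signs. It is \emph{isotropic} if it has mean zero and identity covariance.
\end{defn}

For independent standardized $X_i$ with bounded fourth moments, Bryson, Vershynin and Zhao \cite{BVZ} proved the MP law for $d=o(n^{1/3})$. Yaskov \cite{Y23} reached $d=o(\sqrt n)$. He also showed that this range is necessary for i.i.d.\ coordinates with a fixed law, unless $|X_1|=1$ almost surely. In that exceptional case he obtained the range $\min\{d,n-d\}=o(n)$ \cite{Y25}. For dependent coordinates, the strongest result we know is the following.

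\begin{thm}[{Cheng and Mikulincer \cite[Theorem~2.1]{CM}}]\label{thm:CM}
Let $\X$ be exchangeable and unconditional, and let $L=L_n$ satisfy $Ld^2/n\to0$. Assume that $\E(X_1^2\dotsm X_d^2)\to1$, that $\E(X_1^2\dotsm X_{2d}^2)\to1$, and that for large $n$,
\[
\E(X_1^4\dotsm X_r^4X_{r+1}^2\dotsm X_{2d-r}^2)\le L^r\qquad(1\le r\le d).
\]
Then the principal tensor obeys the MP law.
\end{thm}

These hypotheses force $d=o(\sqrt n)$. Like the earlier results just quoted, the theorem is proved through the weak concentration of quadratic forms:
\begin{equation}\label{eq:QF}
\frac{\x^\trp A\x-\tr A}{p}\to0\ \text{ in probability, for all deterministic }0\preceq A=A_n\preceq\Id .
\end{equation}

In this paper we replace the hypotheses of Theorem~\ref{thm:CM} by a necessary and sufficient condition, valid in every degree and with no moment assumption (Theorem~\ref{thm:main}). This cannot be done through \eqref{eq:QF}, because there are principal tensors that obey the MP law and violate \eqref{eq:QF}. We use instead a criterion involving the inner product of two independent samples. We then remove the two symmetry assumptions, first one at a time and then together.

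\section{Main results}
\subsection{A general criterion}
Our first statement does not use any tensor structure. A prime always denotes an independent copy, and we write $\hat\x=\x\ind\{\nm\x_2^2\le2p\}$.

\begin{thm}\label{thm:criterion}
Let $\x\in\R^p$ be any random vector with $\E\x\x^\trp\preceq\Id$. The following are equivalent.
\begin{enumerate}
\item $\x$ obeys the MP law.
\item $\nm\x_2^2/p\to1$ in probability, and $p\,\Pr(|\inp\x{\x'}|>\eps p)\to0$ for every $\eps>0$.
\item $\nm\x_2^2/p\to1$ in probability, and $\E\inp{\hat\x}{\hat\x'}^4=o(p^3)$.
\end{enumerate}
\end{thm}

Condition (b) says that a typical sample has length about $\sqrt p$ and is almost orthogonal to all the other samples.

\subsection{Unconditional base vectors}
From now on in this section, $\x$ is the principal tensor of $\X$. Our main theorem reduces the problem to two norms of a single sample.

\begin{thm}\label{thm:main}
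Let $1\le d\le n-1$ be arbitrary, and let $\X$ be unconditional. Assume one of the following:
\begin{enumerate}[label=(\roman*)]
\item $\X$ is exchangeable;
\item $\frac1p\sum_I(\E x_I^2-1)_+\to0$.
\end{enumerate}
Then $\x$ obeys the MP law if and only if
\begin{equation}\label{eq:two-norms}
\frac{\nm\x_2^2}{p}\to1\quad\text{and}\quad\frac{\nm\x_\infty^2}{p}\to0\qquad\text{in probability}.
\end{equation}
\end{thm}

Case (i) settles the problem for the class considered in Theorem~\ref{thm:CM}, and we recover that theorem in Section~\ref{sec:examples}. Case (ii) shows that exchangeability can be replaced by a normalization of the second moments.

\subsection{Exchangeable base vectors}
Without sign symmetry, we center the base vector at its empirical mean. Put $Y_i=X_i-\frac1n\sum_jX_j$ and, for $d\le n/2$,
\[
\Theta=\frac1{n!}\sum_{\sigma\in S_n}\prod_{j=1}^d\frac{(X_{\sigma(2j-1)}-X_{\sigma(2j)})^2}{2}.
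\]
For $d=1$ this is the sample variance of the coordinates.

\begin{thm}\label{thm:exch}
Let $\X$ be exchangeable and $d=o(n)$. Assume that $d\nm\Y_4^4/n^2\to0$ in probability. Then $\x$ obeys the MP law if and only if $\Theta\to1$ in probability.

If moreover $d=o(\sqrt n)$ and $d^2\nm\Y_4^4/n^2\to0$ in probability, then $\x$ obeys the MP law if and only if $(\nm\Y_2^2/n)^d\to1$ in probability.
\end{thm}

We do not claim that the hypothesis on $\nm\Y_4$ is necessary.

\subsection{Base vectors with no symmetry}
The Poincar\'e constant $C_P$ of $\X$ is the least constant such that $\Var f(\X)\le C_P\,\E\nm{\nabla f(\X)}_2^2$ for all smooth $f$ with $f(\X)\in L^2$. It may depend on $n$, and it is at least $1$ when $\X$ is isotropic.

\begin{thm}\label{thm:poincare}
Let $\X$ be isotropic, with $C_P\,d=o(\sqrt n)$. Then $\x$ satisfies \eqref{eq:QF} and obeys the MP law.
\end{thm}

For bounded $C_P$, \cite[Proposition~2.9]{CM} gives the range $d=o(n^{1/3})$ and requires both symmetries. Example~\ref{exa:sharp} shows that our condition is sharp jointly in $C_P$ and $d$.

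\subsection{Extension to the full tensor power}
The vector $\X^{\otimes d}$ lies in the space $\Sym^d(\R^n)$ of symmetric tensors, which has dimension $\tilde p=\binom{n+d-1}d$. The next observation transfers all our results to it, and extends \cite[Theorem~2.6]{CM}.

\begin{prop}\label{prop:power}
Let $\X$ be arbitrary and $d=o(\sqrt n)$. Then $\X^{\otimes d}/\sqrt{d!}$, viewed as a vector in $\Sym^d(\R^n)$, obeys the MP law if and only if $\x$ does.
\end{prop}

\subsection{Examples and applications}
The following statements are verified in Section~\ref{sec:examples}.

\subsubsection{Signed and unsigned permutations}
\begin{exa}\label{exa:signed}
Let $\X$ be a uniformly random signed permutation of a fixed $v\in\R^n$, scaled so that $\sum_{|I|=d}\prod_{i\in I}v_i^2=p$. Then $\x$ obeys the MP law if and only if $\max_{|I|=d}\prod_{i\in I}v_i^2=o(p)$.

In particular, for $\X$ uniform on $\{-1,1\}^n$, the MP law holds for \emph{every} sequence $1\le d\le n-1$. Condition \eqref{eq:QF} fails for this vector unless $\min\{d,n-d\}=o(n)$.
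\end{exa}

\begin{exa}\label{exa:perm}
Let $\X$ be a uniformly random permutation, without signs, of a fixed $v$ with $\sum_iv_i=0$, $\nm v_2^2=n$ and $\nm v_4^4=O(n)$. Then $\x$ obeys the MP law for $d=o(\sqrt n)$. For $d=o(n)$, the rescaled vector $\x/\sqrt\Theta$ obeys it; here $\Theta$ is deterministic.
\end{exa}

\subsubsection{Log-concave distributions}
The Kannan--Lov\'asz--Simonovits conjecture was recently proved: $C_P$ is bounded by a universal constant for all isotropic log-concave vectors. See Bizeul, Klartag and Lehec \cite[Theorem~1.1]{BKL}, who build on a criterion of Song and Zhang, and also \cite{BK}.

\begin{cor}\label{cor:logconcave}
If $\X$ is isotropic and log-concave and $d=o(\sqrt n)$, then $\x$ obeys the MP law.
\end{cor}

The Gaussian case of \cite{Y23} shows that this range cannot be enlarged. The corollary is the only place where we use \cite{BKL}. With Klartag's earlier bound $C_P=O(\log n)$ \cite{Kl}, Theorem~\ref{thm:poincare} gives the range $d=o(\sqrt n/\log n)$.

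\subsubsection{Sharpness of Theorem~\ref{thm:poincare}}
\begin{exa}\label{exa:sharp}
For all integers $d,k\ge2$ and $n=d^2k^2$, there is an isotropic $\X\in\R^n$ with $C_P\,d\le4\sqrt n$ whose principal tensor lies in a fixed subspace of dimension at most $\frac{63}{64}p$. For $c\le1$, the MP law fails along every sequence of these examples.
\end{exa}

\section{Further related work}
\subsection{General conditions for the MP law}
Concentration of quadratic forms is the standard sufficient condition \cite{BZ,PP}; see \cite{Ysurvey} for a survey. It is not necessary \cite{Ad}. For isotropic vectors, Yaskov \cite{Y16} showed that it is equivalent to the MP law for all projections of the sample. He also showed that the MP law forces $\nm\x_2^2/p\to1$, which is one part of Theorem~\ref{thm:criterion}. Xie \cite{X2} extended the characterization by projections to vectors of fluctuating length. Theorem~\ref{thm:criterion} concerns the unprojected matrix alone.

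Yaskov \cite{Y24} used a martingale method to obtain sufficient conditions that do not require \eqref{eq:QF}. The sufficiency half of Theorem~\ref{thm:criterion} is a result of this type and may overlap with that work. We claim no priority for that half, and we include a short proof. For $d=1$, the role of delocalization for exchangeable vectors was studied in \cite{BC}.

\subsection{Tensor models}
Diaconu \cite{Di} treats independent base coordinates with a nontrivial population covariance. For i.i.d.\ coordinates and $d\asymp\sqrt n$, Xie \cite{X1} identifies a different limit, caused by the fluctuations of $\nm\x_2$. For exchangeable unconditional log-concave vectors, \cite{CM} obtains $d=o(\sqrt{n/\log n})$ and notes that the KLS conjecture would give $d=o(\sqrt n)$. The new point in Corollary~\ref{cor:logconcave} is therefore the absence of symmetry. Its case $d=1$ is due to Pajor and Pastur \cite{PP}. The covariance of $\X^{\otimes d}$ for log-concave $\X$ was studied in \cite{GM}.

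\section{Preliminaries}
We write $\opnm\cdot$, $\Fnm\cdot$ and $\nm\cdot_*$ for the operator, Frobenius and trace norms. For a vector $\x\in\R^p$ we put $T=\nm\x_2^2/p$ and $\bar\mu_\x=\E\ESD(K_\x)$.

\subsection{Standard facts about the MP law}
The first, second and fourth moments of $\MP$ are $1$, $1+c$ and $1+6c+6c^2+c^3$. For $t>0$, the number $s=\int(\lambda+t)^{-1}d\MP$ satisfies
\begin{equation}\label{eq:fixed}
\frac1s=t+\frac1{1+cs}.
\end{equation}
These facts, and the matrix inequalities used below, can be found in \cite{BS}. We also use the following theorem.

\begin{thm}[{\cite[Theorem~2.1]{Y23}}]\label{thm:yaskov}
Every random vector satisfying \eqref{eq:QF} obeys the MP law.
\end{thm}

\begin{lem}\label{lem:stable}
\begin{enumerate}
\item $\x$ obeys the MP law if and only if $\bar\mu_\x$ converges weakly to $\MP$. This holds if and only if $\frac1p\E\tr(K+t)^{-1}\to s$ for all sufficiently large fixed $t$.
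\item If $\nm{\x-\y}_2^2/p\to0$ in probability, then $\x$ obeys the MP law if and only if $\y$ does.
\item If $V\subseteq\R^p$ has codimension $o(p)$, then $\x$ obeys the MP law if and only if its orthogonal projection onto $V$ does, as a vector in $V$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Replacing one sample changes $\frac1p\tr(K+t)^{-1}$ by at most $1/(pt)$. By McDiarmid's inequality and the Borel--Cantelli lemma, this quantity minus its mean tends to $0$ almost surely. The values of $\int(\lambda+t)^{-1}d\mu$ at large rational $t$ determine a finite measure $\mu$ on $[0,\infty)$, so they identify all vague limit points.

(b) Choose $\delta\to0$ with $\Pr(\nm{\x-\y}_2^2>\delta p)\le\delta$. Replacing $\y$ by $\x$ on this event changes $K_\y$ by a matrix of expected rank at most $2\delta m$. After this replacement, the Hoffman--Wielandt inequality for singular values gives $\frac1p\sum_j(\lambda_j(K_\x)^{1/2}-\lambda_j(K_\y)^{1/2})^2\le\delta$. Now apply (a).

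(c) This is Cauchy's interlacing theorem.
\end{proof}

\subsection{Truncation}
\begin{lem}\label{lem:moments}
Suppose that $\x$ obeys the MP law. Let $\y=w\x$ with a random $w\in[0,1]$, and assume that $\nm\y_2^2\le Mp$ and $\E\y\y^\trp\preceq M\,\Id$ for a constant $M$. Then for every $k\ge1$,
\[
\limsup_n\int\lambda^k\,d\bar\mu_\y\le\int\lambda^k\,d\MP .
\]
\end{lem}

\begin{proof}
We use the argument of Ahlswede and Winter \cite{AW}. The matrix $W=\y\y^\trp/m$ has norm at most $\ell=Mp/m$, so $\E e^W\preceq\Id+e^\ell\,\E W\preceq(1+Me^\ell/m)\Id$. Applying the Golden--Thompson inequality once for each sample gives $\int e^\lambda d\bar\mu_\y\le\exp(Me^\ell)=O(1)$. Hence $\lambda^k$ is uniformly integrable with respect to the measures $\bar\mu_\y$. Since $K_\y\preceq K_\x$, we also have $\int(\lambda\wedge B)^kd\bar\mu_\y\le\int(\lambda\wedge B)^kd\bar\mu_\x$ for every $B$. Let $n\to\infty$ and then $B\to\infty$.
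\end{proof}

The next lemma allows us to dispense with moment assumptions in the exchangeable setting.

\begin{lem}\label{lem:scalar}
Suppose that $\E[g(T)\x\x^\trp]$ is a multiple of $\Id$ whenever $g\ge0$ and $u\mapsto ug(u)$ is bounded. Assume that $\x$ obeys the MP law, or that $T\to1$ in probability. Then there is $w=w(T)\in[0,1]$ such that $\E[w^2\x\x^\trp]\preceq\Id$ and $\nm{\x-w\x}_2^2/p\to0$ in probability.
\end{lem}

\begin{proof}
For each fixed $M\ge1$ we have $\limsup_n\E(T\wedge M)\le1$. This is clear if $T\to1$. Under the MP law it follows from Lemma~\ref{lem:moments} with $k=1$ and $w^2=\min\{1,M/T\}$. Choose $M_n\to\infty$ and $\delta_n\downarrow0$ with $\E(T\wedge M_n)\le1+\delta_n$. Then $\Pr(T>M_n)\to0$, and $w=(1+\delta_n)^{-1/2}\ind\{T\le M_n\}$ has both properties.
\end{proof}

\subsection{Combinatorial estimates}
Let $\eps_1,\dots,\eps_n$ be independent uniform signs, and put $\eps_I=\prod_{i\in I}\eps_i$. Bonami's inequality \cite[Theorem~9.21]{OD} states that a polynomial $f(\eps)$ of degree at most $k$ satisfies
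\begin{equation}\label{eq:bonami}
\E f^4\le9^k(\E f^2)^2 .
\end{equation}
For a fixed $I\in\binom{[N]}d$ and a uniform $J\in\binom{[N]}d$, a union bound over the $r$-subsets of $I$ gives
\begin{equation}\label{eq:overlap}
\Pr(|I\cap J|=r)\le\binom dr\Bigl(\frac dN\Bigr)^r .
\end{equation}
Finally, $p=\binom nd$ satisfies $(n/d)^d\le p\le(en/d)^d$. If $d=o(\sqrt n)$, then $n^d/(d!\,p)\to1$ and $\tilde p/p\to1$.

\section{The general criterion, Theorem~\ref{thm:criterion}}
Write $\Sigma=\E\x\x^\trp$. Since $\E T\le1$, convergence $T\to1$ in probability implies
\begin{equation}\label{eq:L1}
\E|T-1|\to0\qquad\text{and}\qquad\nm{\Id-\Sigma}_*=p(1-\E T)=o(p).
\end{equation}

\begin{proof}[Proof that (b) and (c) are equivalent]
We have $|\inp{\hat\x}{\hat\x'}|\le2p$ and $\E\inp{\hat\x}{\hat\x'}^2\le p$. Therefore
\[
\E\inp{\hat\x}{\hat\x'}^4\le\eps^2p^3+16p^4\,\Pr(|\inp\x{\x'}|>\eps p),
\]
and (b) implies (c). In the other direction, Markov's inequality and $\Sigma\preceq\Id$ give
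\[
p\,\Pr(|\inp\x{\x'}|>\eps p)\le\frac{\E\inp{\hat\x}{\hat\x'}^4}{\eps^4p^3}+\frac2{\eps^2}\,\E\bigl[T\ind\{T>2\}\bigr].
\]
The last term tends to $0$ by \eqref{eq:L1}.
\end{proof}

\begin{proof}[Proof that (c) implies (a)]
By Lemma~\ref{lem:stable}(b) we may assume $\x=\hat\x$. Fix $t>\sqrt{2c}$ and let $G=(K+t)^{-1}$. Let $G_1$ be the same resolvent with the first sample deleted, and $G_{12}$ the one with the first two deleted. Identify $\x,\x'$ with $\x^{(1)},\x^{(2)}$, and put
\[
\bar G=\E G_1,\qquad q=\frac1m\x^\trp G_1\x,\qquad\eta=\E|q-cs| .
\]
Note that $\eta$ is bounded.

\emph{Step 1: replacing $G_1$ by its mean.} For a deterministic matrix $H$ and the tensor $\mathcal M=\E\x^{\otimes4}$,
\[
\E(\x^\trp H\x')^4=\inp{\mathcal M}{H^{\otimes4}\mathcal M}\le\opnm H^4\Fnm{\mathcal M}^2=\opnm H^4\,\E\inp\x{\x'}^4 .
\]
The Sherman--Morrison formula gives $0\le\x^\trp(G_{12}-G_1)\x\le(\x^\trp G_{12}\x')^2/m$. The matrix $G_{12}$ is independent of $(\x,\x')$ and has norm at most $1/t$. Thus the Efron--Stein inequality, applied conditionally on $\x$, yields
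\begin{equation}\label{eq:ES}
\E\Bigl(q-\frac1m\x^\trp\bar G\x\Bigr)^2\le\frac{m-1}{m^4}\,\E(\x^\trp G_{12}\x')^4\le\frac{\E\inp\x{\x'}^4}{t^4m^3}\to0 .
\end{equation}

\emph{Step 2: identifying the mean.} From $\Id-tG=KG$ and $\x^\trp G=\x^\trp G_1/(1+q)$ we get
\[
\Id-t\,\E G=\E\frac{\x\x^\trp G_1}{1+q}=\frac{\Sigma\bar G}{1+cs}+\E\Bigl[\Bigl(\frac1{1+q}-\frac1{1+cs}\Bigr)\x\x^\trp G_1\Bigr].
\]
The last term has trace norm at most $2p\eta/t$. Also $\nm{\E G-\bar G}_*\le1/t$, and $\nm{(\Id-\Sigma)\bar G}_*=o(p)$ by \eqref{eq:L1}. Using \eqref{eq:fixed} and $s\le1/t$, we obtain
\begin{equation}\label{eq:trace}
\nm{\bar G-s\,\Id}_*\le\frac{2p\eta}{t^2}+o(p).
\end{equation}
For symmetric $B$ we have $\E|\x^\trp B\x|\le\tr(\Sigma|B|)\le\nm B_*$. Hence \eqref{eq:L1}, \eqref{eq:ES} and \eqref{eq:trace} give
\[
\eta\le\frac1m\nm{\bar G-s\,\Id}_*+o(1)\le\frac{2c}{t^2}\,\eta+o(1).
\]
So $\eta\to0$, and then \eqref{eq:trace} gives $\frac1p\E\tr G\to s$. Lemma~\ref{lem:stable}(a) completes the proof.
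\end{proof}

\begin{proof}[Proof that (a) implies (c)]
\emph{Step 1: the norm.} Fix a large $M$, and put $\y=\x\ind\{T\le M\}$ and $T_M=T\ind\{T\le M\}$. The expected rank of $K_\x-K_\y$ is at most $m/M$. So the distribution functions of $\bar\mu_\x$ and $\bar\mu_\y$ differ by at most $m/(pM)$. Testing against $\lambda\wedge\lambda_+$ gives
\[
\liminf_n\E T_M=\liminf_n\int\lambda\,d\bar\mu_\y\ge1-\gamma,\qquad\gamma=\frac{\lambda_+}{cM}.
\]
On the other hand,
\[
\int\lambda^2\,d\bar\mu_\y=\frac pm\E T_M^2+\frac{m-1}{mp}\tr\bigl[(\E\y\y^\trp)^2\bigr]\ge\frac pm\E T_M^2+\frac{m-1}m(\E T_M)^2 .
\]
By Lemma~\ref{lem:moments}, the upper limit of the left side is at most $1+c$. Hence $\limsup_n\E T_M^2\le1+2\gamma/c$, and so $\limsup_n\E(T_M-1)^2\le2\gamma(1+1/c)$. Since $\Pr(T\ne T_M)\le1/M$ and $M$ is arbitrary, $T\to1$ in probability.

\emph{Step 2: the inner product.} By Lemma~\ref{lem:stable}(b) we may now assume $\x=\hat\x$. Expand $\frac1p\E\tr K^4$ according to the partition of $\{1,2,3,4\}$ that records which sample indices coincide. There are fifteen partitions.

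Twelve of them consist of cyclic intervals; there are $1,6,4,1$ of these with $k=1,2,3,4$ blocks. The matrices $B_\ell=\E[T^{\ell-1}\x\x^\trp]$, $\ell\le4$, have bounded operator norm, and $\nm{B_\ell-\Id}_*=o(p)$ by \eqref{eq:L1}. So a partition into intervals of lengths $\ell_1,\dots,\ell_k$ contributes
\[
(1+o(1))\frac{m^k\,p^{4-k}}{pm^4}\tr(B_{\ell_1}\dotsm B_{\ell_k})\to c^{4-k}.
\]
Each of the partitions $13|2|4$ and $24|1|3$ contributes $(1+o(1))\E(\x^\trp\Sigma\x)^2/(pm)$. This is at least $c-o(1)$, because $\E\x^\trp\Sigma\x=\tr\Sigma^2=p-o(p)$. The last partition is $13|24$. Altogether,
\[
\frac1p\E\tr K^4\ge1+6c+6c^2+c^3-o(1)+\frac{m-1}{pm^3}\,\E\inp\x{\x'}^4 .
\]
Lemma~\ref{lem:moments} with $k=4$ shows that the final term tends to $0$.
\end{proof}

\section{Theorem~\ref{thm:main} for unconditional base vectors}
Given the absolute values of the coordinates, $\inp\x{\x'}$ is a homogeneous polynomial in random signs. Bonami's inequality costs a factor $9^d$, which is too much here. The next lemma uses the product form of the coefficients to obtain a bound that does not depend on $d$.

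\begin{lem}\label{lem:key}
Let $b_1,\dots,b_n\ge0$, $b_I=\prod_{i\in I}b_i$ and $S=\sum_{|I|=d}b_I$. Let $0\le a_I\le b_I$, and put $f=\sum_{|I|=d}a_I\eps_I$. Then for every integer $R\ge1$,
\[
\E f^4\le81^R\nm a_2^4+\frac{12}{\sqrt R}\,S^2\nm a_2^2 .
\]
\end{lem}

\begin{proof}
By homogeneity we may assume $S=1$, so that $|f|\le1$. Let $J,J'$ be independent random $d$-sets with $\Pr(J=I)=\Pr(J'=I)=b_I$. Put $D=J\triangle J'$, $r=|D|/2$ and $\theta_I=\Pr(|I\setminus J'|\le R)$. Define
\[
g=\sum_Ia_I\theta_I\eps_I,\qquad h=\sum_Ib_I(1-\theta_I)\eps_I=\E_{J,J'}\bigl[\eps_J\ind\{r>R\}\bigr].
\]
All coefficients are nonnegative, and those of $f$ are at most those of $g+h$. Since every monomial in the signs has mean $0$ or $1$,
\begin{equation}\label{eq:split}
\E f^4\le\E f^3g+\E f^3h\le\tfrac34\E f^4+\tfrac14\E g^4+\E f^2|h| .
\end{equation}

\emph{The term $g$.} This function is the average over $J'$ of $\sum_{I:|I\setminus J'|\le R}a_I\eps_I$. After multiplication by $\eps_{J'}$, each such sum has degree at most $2R$. By \eqref{eq:bonami} and convexity, $\E g^4\le81^R\nm a_2^4$.

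\emph{The term $h$.} The weight $b_Jb_{J'}$ depends only on $J\cap J'$ and $D$. Given these two sets, $J\cap D$ is therefore a uniform $r$-subset of $D$. We can generate it by choosing a uniform perfect matching of $D$ and then a uniform element of each pair. Fix $\eps$. Given the matching, $\eps_{J\cap D}$ has mean zero unless the two signs agree in every pair.

Suppose that $\eps$ has $u$ minus signs on $D$, with $0<u<2r$. The probability that the signs agree in every pair is $0$ if $u$ is odd. If $u$ is even, it is $\binom r{u/2}/\binom{2r}u\le1/\binom r{u/2}\le1/r$. Consequently,
\begin{equation}\label{eq:h}
|h(\eps)|\le\E_{J,J'}\Bigl[\ind\{r>R\}\Bigl(\ind\{\eps\text{ is constant on }D\}+\frac1r\Bigr)\Bigr].
\end{equation}

Now fix a set $D$ of size $2r$. Since $f$ is homogeneous, the Cauchy--Schwarz inequality gives
\[
\E\bigl[f^2\bigm|\eps\text{ is constant on }D\bigr]=\sum_{C\subseteq[n]\setminus D}\Bigl(\sum_{\substack{U\subseteq D\\|U|=d-|C|}}a_{C\cup U}\Bigr)^2\le\binom{2r}r\nm a_2^2 .
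\]
The conditioning event has probability $2\cdot4^{-r}$, and $4^{-r}\binom{2r}r\le r^{-1/2}$. Together with \eqref{eq:h}, this yields $\E f^2|h|\le3R^{-1/2}\nm a_2^2$. Substituting both bounds into \eqref{eq:split} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that $\x$ obeys the MP law or satisfies \eqref{eq:two-norms}. We first find weights $w_I\in[0,1]$, depending only on $|X_1|,\dots,|X_n|$, such that $y_I=w_Ix_I$ satisfies
\begin{equation}\label{eq:reduce}
\E\y\y^\trp\preceq\Id,\qquad\nm{\x-\y}_2^2/p\to0\ \text{ in probability}.
\end{equation}
For any such weights, $\E y_Iy_J=0$ when $I\ne J$, by unconditionality. In case (i), exchangeability then gives the hypothesis of Lemma~\ref{lem:scalar}, and that lemma supplies the weights. In case (ii), take $w_I=\min\{1,(\E x_I^2)^{-1/2}\}$, so that $\E\nm{\x-\y}_2^2\le\sum_I(\E x_I^2-1)_+=o(p)$.

By \eqref{eq:reduce} and Lemma~\ref{lem:stable}(b), neither the MP law nor \eqref{eq:two-norms} is affected by passing between $\x$ and $\y$. Given the absolute values of the coordinates of $\X$ and $\X'$, the inner product $\inp\y{\y'}$ has the law of $\sum_I|y_Iy_I'|\eps_I$. The same holds after truncations that depend only on these absolute values.

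\emph{Sufficiency.} Assume \eqref{eq:two-norms}. Choose $\delta\to0$ so that the event
\[
\Ev=\{\nm\x_2^2\le2p,\ \nm\x_\infty^2\le\delta p\}
\]
has probability tending to $1$, and replace $\y$ by $\y\ind_\Ev$. This preserves \eqref{eq:reduce}. On $\Ev\cap\Ev'$, apply Lemma~\ref{lem:key} with $b_i=|X_iX_i'|$ and $a_I=|y_Iy_I'|$. There we have $S\le2p$ and $\nm a_2^2\le2\delta p^2$, while $a=0$ outside $\Ev\cap\Ev'$. Moreover $\E\nm a_2^2=\sum_I(\E y_I^2)^2\le p$. Hence
\[
\E\inp\y{\y'}^4\le\bigl(2\cdot81^R\delta+48R^{-1/2}\bigr)p^3 .
\]
Let $n\to\infty$ and then $R\to\infty$. By Theorem~\ref{thm:criterion}, $\y$ obeys the MP law.

\emph{Necessity.} Assume the MP law. Theorem~\ref{thm:criterion} gives $\nm\y_2^2/p\to1$ in probability and $\E\inp{\hat\y}{\hat\y'}^4=o(p^3)$. After averaging over the signs, all terms in the expansion of this fourth moment are nonnegative. Keeping those with four equal indices, we find
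\[
o(p^3)=\E\inp{\hat\y}{\hat\y'}^4\ge\sum_I(\E\hat y_I^4)^2\ge\frac1p\bigl(\E\nm{\hat\y}_4^4\bigr)^2 .
\]
Thus $\E\nm{\hat\y}_\infty^4=o(p^2)$. Since $\Pr(\y\ne\hat\y)\to0$, condition \eqref{eq:two-norms} follows.
\end{proof}

\section{Theorem~\ref{thm:exch} for exchangeable base vectors}
We may assume $n\ge8d$. Let $V\subseteq\R^p$ be the orthogonal complement of the vectors $(\ind\{J\subset I\})_I$ with $|J|=d-1$. It is classical that $V$ is an irreducible representation of $S_n$, the Specht module of shape $(n-d,d)$, with dimension $p_0=p-\binom n{d-1}$; see \cite{Ja}. It contains the unit vector $v$ formed by the coefficients of the polynomial $U_1\dotsm U_d$, where
\[
U_j=\frac{X_{2j-1}-X_{2j}}{\sqrt2},\qquad1\le j\le N=\lfloor n/2\rfloor .
\]
The point of these differences is that transposing $X_{2j-1}$ and $X_{2j}$ changes the sign of $U_j$ alone.

\begin{proof}[Proof of Theorem~\ref{thm:exch}]
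Let $\y$ be the projection of $\x$ onto $V$. Since $p_0/p\to1$, Lemma~\ref{lem:stable}(c) lets us work with $\y$. By Schur's lemma, the average of $(\sigma v)(\sigma v)^\trp$ over $\sigma\in S_n$ is $1/p_0$ times the projection onto $V$. Put $q=\binom Nd$ and $z_I(\X)=\prod_{j\in I}U_j$ for $I\in\binom{[N]}d$. Then
\begin{equation}\label{eq:schur}
\frac{\inp\y{\y'}}{p_0}=\frac1{n!}\sum_{\sigma\in S_n}\frac1q\sum_Iz_I(\sigma\X)\,z_I(\sigma\X'),\qquad\frac{\nm\y_2^2}{p_0}=\Theta .
\end{equation}
Schur's lemma and exchangeability also show that $\y$ satisfies the hypothesis of Lemma~\ref{lem:scalar} on $V$. So if the MP law holds, that lemma and Theorem~\ref{thm:criterion} give $\Theta\to1$ in probability.

Conversely, assume $\Theta\to1$ in probability. Choose $\delta\downarrow0$ and $L=o(n/d)$ so that the permutation-invariant event
\[
\Ev=\{\Theta\le1+\delta,\ \nm\Y_4^4\le Ln\}
\]
has probability tending to $1$. The vector $\y\ind_\Ev/\sqrt{1+\delta}$ has squared norm at most $p_0$, and its second moment matrix is scalar, hence at most $\Id$. By Theorem~\ref{thm:criterion} and Lemma~\ref{lem:stable}(b), it suffices to prove
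\begin{equation}\label{eq:exch-goal}
p\,\E\bigl[(\inp\y{\y'}/p_0)^4\,\ind_\Ev\ind_{\Ev'}\bigr]\to0 .
\end{equation}
Below we condition on the multiset of coordinates of $\X$, and draw the coordinates two at a time without replacement.

\emph{Step 1: a bound on $\nm\Y_2$.} Suppose that at most $2d$ coordinates have been drawn. The sum $\beta$ of the corresponding $Y_i^2$ is at most $\sqrt{2d}\,\nm\Y_4^2$. Since $\sum_iY_i=0$, the sum of squares of the remaining coordinates about their own mean is at least
\[
\nm\Y_2^2-\beta-\frac{2d\beta}{n-2d}\ge\nm\Y_2^2-2\beta .
\]
So the next $U_j^2$ has conditional mean at least $(\nm\Y_2^2-2\sqrt{2d}\,\nm\Y_4^2)_+/n$. Multiplying $d$ such bounds, we get on $\Ev$, for large $n$,
\begin{equation}\label{eq:theta-lower}
\frac{\nm\Y_2^2}n\le\Theta^{1/d}+2\sqrt{2dL/n}\le3 .
\end{equation}

\emph{Step 2: the fourth moment.} As long as at most $4d$ coordinates have been drawn, at least $n/2$ remain. On $\Ev$, the next $U_j^2$ then has conditional mean at most $4\nm\Y_2^2/n\le12$, and the next $U_j^4$ has conditional mean at most $8\nm\Y_4^4/n\le8L$. Therefore
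\[
\E[z_I^2z_J^2\ind_\Ev]\le144^dL^{|I\cap J|}.
\]
Apply Jensen's inequality to \eqref{eq:schur}, then \eqref{eq:bonami} to the signs of the $U_j$, and then \eqref{eq:overlap}. The expectation in \eqref{eq:exch-goal} is at most
\[
\frac1{q^4}\E\Bigl[\Bigl(\sum_Iz_Iz_I'\Bigr)^4\ind_\Ev\ind_{\Ev'}\Bigr]\le\frac{9^d}{q^4}\sum_{I,J}\bigl(\E[z_I^2z_J^2\ind_\Ev]\bigr)^2\le\frac{(9\cdot144^2)^d}{q^2}\Bigl(1+\frac{L^2d}N\Bigr)^d .
\]
Since $q\ge(n/3d)^d$, we have $p/q^2\le(9ed/n)^d$. Thus the left side of \eqref{eq:exch-goal} is at most $\bigl(C(d/n+L^2d^2/n^2)\bigr)^d$ for an absolute constant $C$. This tends to $0$.

\emph{Step 3: the last assertion.} Put $\varsigma=\nm\Y_2^2/n$, and let $i_1,\dots,i_{2d}$ be independent uniform indices. They are distinct with probability $\pi_n\to1$. Given $\X$, the product $\prod_j\frac12(Y_{i_{2j-1}}-Y_{i_{2j}})^2$ has mean $\varsigma^d$, and the event that the indices are distinct contributes $\pi_n\Theta$ to this mean. A coincidence inside one pair makes the product vanish. A given coincidence between two different pairs contributes
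\[
\frac{\varsigma^{d-2}}{n^2}\sum_i\Bigl(\frac{Y_i^2+\varsigma}2\Bigr)^2\le\frac{\varsigma^{d-2}\nm\Y_4^4}{n^2}.
\]
Hence, when $\varsigma>0$,
\[
0\le1-\frac{\pi_n\Theta}{\varsigma^d}\le\frac{2d^2\nm\Y_4^4}{n^2\varsigma^2}.
\]
If either $\Theta$ or $\varsigma^d$ tends to $1$ in probability, then $\varsigma\ge1/2$ with probability tending to $1$. So their ratio tends to $1$ in probability.
\end{proof}

\section{Theorem~\ref{thm:poincare} for base vectors with no symmetry}
The Poincar\'e inequality controls the fluctuations of $\x^\trp A\x$. The difficulty is to locate its typical value, since we know no formula for $\E\x\x^\trp$. We compare $\X$ with a \emph{complex} Gaussian vector. The reason is that the pure holomorphic second derivatives of our test function are much smaller than the mixed ones, and complex noise lets us use only the former.

Let $\partial_j,\bar\partial_j$ be the Wirtinger derivatives on $\C^n$, so that $\partial_j+\bar\partial_j$ is the derivative in the $j$th real direction. The symbols $\nabla$ and $\Delta$ refer to these real directions only. Let $\Z$ be a standard complex Gaussian vector, with $\E|Z_j|^2=1$, independent of $\X$. Inner products are conjugate-linear in the first argument.

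The first lemma is a form of the Stein discrepancy bound under a Poincar\'e inequality; compare \cite{CFP}.

\begin{lem}\label{lem:stein}
Let $\X$ be isotropic, and let $h\colon\R^n\to\R$ be smooth with bounded derivatives. Then
\[
\bigl|\E[\Delta h(\X)-\inp\X{\nabla h(\X)}]\bigr|\le C_P\sqrt n\,\sup\Fnm{\nabla^3h}.
\]
\end{lem}

\begin{proof}
Put $B=\E\nabla^2h(\X)$ and $g(x)=\nabla h(x)-Bx$. By isotropy, the left side equals $|\E\inp\X{g(\X)-\E g(\X)}|$, which is at most $\sqrt n\,(\sum_j\Var g_j(\X))^{1/2}$. Two applications of the Poincar\'e inequality give
\[
\sum_j\Var g_j(\X)\le C_P\,\E\Fnm{\nabla^2h(\X)-B}^2\le C_P^2\,\E\Fnm{\nabla^3h(\X)}^2.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:interp}
Let $\X$ be isotropic, and let $H\colon\C^n\to\R$ be smooth and bounded, with bounded derivatives. If $\sum_{j,k}|\partial_j\partial_kH|^2\le2\rho^2$ everywhere, then
\[
|\E H(\X)-\E H(\Z)|\le13\,C_P\,\rho\sqrt n .
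\]
\end{lem}

\begin{proof}
For $x\in\R^n$ and $0<t<1$, put $H_t(x)=\E H(x+\sqrt t\,\Z)$. Gaussian integration by parts gives
\[
\E\,\bar\partial_lg(x+\sqrt t\,\Z)=t^{-1/2}\,\E\bigl[Z_l\,g(x+\sqrt t\,\Z)\bigr],
\]
and the same identity holds with $\partial_l$ and $\bar Z_l$. The $Z_l$ are orthonormal. So by Bessel's inequality, the sum over $l$ of the squared moduli of either expression is at most $\sup|g|^2/t$.

Expand $\nabla^3=(\partial+\bar\partial)^{\otimes3}$ into eight terms. In each term, two of the three derivatives have the same type. Apply the preceding bound to the remaining derivative, with $g=\partial_j\partial_kH$ or its conjugate, and keep the expectation $\E|g|^2$ from Bessel's inequality when summing over $j,k$. Each term then has Frobenius norm at most $\sqrt2\rho/\sqrt t$. Hence $\Fnm{\nabla^3H_t}\le8\sqrt2\rho/\sqrt t$.

Next, the heat equation gives
\[
\frac{d}{dt}H_t(x)=\E\sum_j\partial_j\bar\partial_jH(x+\sqrt t\,\Z)=\frac12\Delta H_t(x)-\operatorname{Re}\E\sum_j\partial_j^2H(x+\sqrt t\,\Z).
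\]
The last term has modulus at most $\sqrt{2n}\,\rho$. Put $h_t(x)=H_t(\sqrt{1-t}\,x)$ and $\phi(t)=\E h_t(\X)$. By Lemma~\ref{lem:stein},
\[
|\phi'(t)|\le\frac{\bigl|\E[\Delta h_t(\X)-\inp\X{\nabla h_t(\X)}]\bigr|}{2(1-t)}+\sqrt{2n}\,\rho\le\Bigl(\frac{4\sqrt2\,C_P}{\sqrt t}+\sqrt2\Bigr)\rho\sqrt n .
\]
We have $\phi(0+)=\E H(\X)$ and $\phi(1-)=\E H(\Z)$. Integrate, and use $C_P\ge1$ and $9\sqrt2<13$.
\end{proof}

The test function comes from the coherent states of Bargmann \cite{Ba}.

\begin{lem}\label{lem:coherent}
Let $A$ be a Hermitian operator on $(\C^n)^{\otimes d}$ with $\opnm A\le1$. Put
\[
\varphi(z)=\frac{\inp{z^{\otimes d}}{Az^{\otimes d}}}{\nm z_2^{2d}},\qquad\psi(u)=e^{-u}\sum_{k\ge d}\frac{u^k}{k!},\qquad F(z)=\psi(\nm z_2^2)\,\varphi(z),
\]
with $\varphi(0)=0$. Then $F$ is smooth, all its derivatives are bounded, and
\[
\sum_j|\partial_jF|^2\le1,\qquad\sum_{j,k}|\partial_j\partial_kF|^2\le2 .
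\]
\end{lem}

\begin{proof}
In the Hilbert space $\bigoplus_{k\ge0}(\C^n)^{\otimes k}$, let $e(z)=\bigoplus_kz^{\otimes k}/\sqrt{k!}$, so that $\inp{e(z')}{e(z)}=e^{\inp{z'}z}$. Let $\mathcal A$ act as $A\otimes\Id^{\otimes(k-d)}$ on the summands with $k\ge d$, and as $0$ on the others. Then $\opnm{\mathcal A}\le1$ and $F(z)=e^{-\nm z_2^2}\inp{e(z)}{\mathcal Ae(z)}$.

Fix $z$, and expand the following entire function of $h\in\C^n$ over multi-indices $\alpha$:
\[
v(h)=e^{-\nm z_2^2/2-\inp zh}\,e(z+h)=\sum_\alpha\frac{h^\alpha}{\sqrt{\alpha!}}\,v_\alpha .
\]
A direct computation gives $\inp{v(h')}{v(h)}=e^{\inp{h'}h}$. So the vectors $v_\alpha$ are orthonormal. Moreover,
\[
F(z+h)=e^{-\nm h_2^2}\inp{v(h)}{\mathcal Av(h)}=e^{-\nm h_2^2}\sum_{\alpha,\beta}\frac{\bar h^\beta h^\alpha}{\sqrt{\alpha!\,\beta!}}\inp{v_\beta}{\mathcal Av_\alpha}.
\]
This bounds every derivative of $F$ uniformly in $z$, and shows that $\partial^\alpha F(z)=\sqrt{\alpha!}\,\inp{v_0}{\mathcal Av_\alpha}$. By Bessel's inequality, $\sum_\alpha|\partial^\alpha F(z)|^2/\alpha!\le1$. The terms with $|\alpha|=1$ and $|\alpha|=2$ give the two estimates.
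\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poincare}]
For $I\in\binom{[n]}d$, let $e_I$ be the unit tensor obtained by symmetrizing $\bigotimes_{i\in I}e_i$ and normalizing. These tensors are orthonormal, and
\begin{equation}\label{eq:eI}
\inp{e_I}{\X^{\otimes d}}=\sqrt{d!}\,x_I .
\end{equation}
Let $A$ be a $p\times p$ matrix with $0\preceq A\preceq\Id$. Regard it as an operator on the span of the $e_I$, and extend it by zero to $(\C^n)^{\otimes d}$. In the notation of Lemma~\ref{lem:coherent},
\begin{equation}\label{eq:radial}
\frac{\x^\trp A\x}p=\frac{n^d}{d!\,p}\Bigl(\frac{\nm\X_2^2}n\Bigr)^d\varphi(\X).
\end{equation}
The Poincar\'e inequality gives $\Var\nm\X_2^2\le4C_Pn$, and $d\sqrt{C_P/n}\to0$. So the factor in front of $\varphi(\X)$ tends to $1$ in probability.

Choose $\kappa=\kappa_n$ with $\kappa/d\to\infty$ and $C_P\kappa/\sqrt n\to0$. Put $\rho=\kappa/n$ and $H(z)=F(\sqrt\rho\,z)$. By Lemma~\ref{lem:coherent}, $\nm{\nabla H}_2^2\le4\rho$ and $\sum_{j,k}|\partial_j\partial_kH|^2\le2\rho^2$. The Poincar\'e inequality and Lemma~\ref{lem:interp} now give
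\[
\E\bigl|H(\X)-\E H(\Z)\bigr|\le2\sqrt{C_P\kappa/n}+13\,C_P\kappa/\sqrt n\to0 .
\]

We have $|H(z)-\varphi(z)|\le1-\psi(\rho\nm z_2^2)$, and $1-\psi(u)$ is the probability that a Poisson variable of mean $u$ is less than $d$. Both $\rho\nm\X_2^2/d$ and $\rho\nm\Z_2^2/d$ tend to infinity in probability. Hence we may replace $H$ by $\varphi$ in the last display, at a cost of $o(1)$.

Finally, $\Sym^d(\C^n)$ is irreducible under the unitary group, so Schur's lemma gives $\E\varphi(\Z)=\tr A/\tilde p$. Since $\tilde p/p\to1$, we conclude from \eqref{eq:radial} that \eqref{eq:QF} holds. Theorem~\ref{thm:yaskov} gives the MP law.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:power}]
By \eqref{eq:eI}, $\x$ is the projection of $\X^{\otimes d}/\sqrt{d!}$ onto a subspace of $\Sym^d(\R^n)$ of codimension $\tilde p-p=o(\tilde p)$. Apply Lemma~\ref{lem:stable}(c).
\end{proof}

\section{Verification of examples}\label{sec:examples}
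Corollary~\ref{cor:logconcave} is immediate from Theorem~\ref{thm:poincare} and the bound on $C_P$ quoted before it.

\begin{proof}[Theorem~\ref{thm:CM} as a consequence of Theorem~\ref{thm:main}]
The hypotheses give $\E T\to1$. By \eqref{eq:overlap},
\[
\E T^2\le\E(X_1^2\dotsm X_{2d}^2)+(1+Ld/n)^d-1\to1 ,
\]
so $T\to1$ in $L^2$. The hypothesis with $r=d$ gives $\E\nm\x_\infty^4/p^2\le L^d/p\le(Ld/n)^d\to0$. Thus \eqref{eq:two-norms} holds.
\end{proof}

\begin{proof}[Proof of Example~\ref{exa:signed}]
Both norms in \eqref{eq:two-norms} are deterministic, so the first claim is Theorem~\ref{thm:main}. On the cube, $\nm\x_2^2=p$ and $\nm\x_\infty^2=1$, while $p\ge n$.

For the last claim, let $B_{IJ}=\ind\{I\triangle J=\{1,2\}\}$. Then $\opnm B\le1$, $\tr B=0$, and
\[
\frac{\x^\trp B\x}p=\frac{2d(n-d)}{n(n-1)}\,X_1X_2 .
\]
So \eqref{eq:QF} fails for $A=(\Id+B)/2$ unless $\min\{d,n-d\}=o(n)$.
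\end{proof}

\begin{proof}[Proof of Example~\ref{exa:perm}]
Here $\Y=\X$, and the first claim is the second part of Theorem~\ref{thm:exch}. For $d=o(n)$, the first inequality in \eqref{eq:theta-lower}, with $L=O(1)$, gives $\Theta^{1/d}\ge1-o(1)$. So the first part of the theorem applies to the base vector $\Theta^{-1/(2d)}\X$.
\end{proof}

\begin{proof}[Proof of Example~\ref{exa:sharp}]
Let $\xi,\xi'$ be independent and uniform on $\sqrt k\,S^{k-1}$. Let $\X$ consist of $d^2$ independent blocks, each distributed as the $k\times k$ matrix $\xi\xi'^\trp$. This vector is isotropic. The sphere $\sqrt k\,S^{k-1}$ has Poincar\'e constant $k/(k-1)\le2$, and the map $(\xi,\xi')\mapsto\xi\xi'^\trp$ is $\sqrt k$-Lipschitz in each variable. By tensorization, $C_P\le4k=4\sqrt n/d$.

Consider the sets $I$ that meet one block in two entries $(i,j),(i',j')$ with $i\ne i'$ and $j\ne j'$, and meet every other block at most once. Their proportion among all $d$-sets is at least
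\[
\frac{d!}{(d^2k^2)^d}\cdot d^2\cdot2\binom k2^2\binom{d^2-1}{d-2}k^{2(d-2)}=\frac{d-1}d\cdot\frac{(k-1)^2}{2k^2}\prod_{l=1}^{d-2}\Bigl(1-\frac l{d^2}\Bigr)\ge\frac1{32}.
\]
Replacing the two entries by $(i,j'),(i',j)$ is an involution on these sets. It has no fixed points, and it leaves $x_I$ unchanged. So $\x$ satisfies at least $p/64$ independent linear relations, and $\ESD(K)$ has mass at least $1/64$ at $0$. For $c\le1$, the measure $\MP$ has no atom there.
\end{proof}

\end{document}
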